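\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{bezoutOne}{B\'ezout's Theorem, Part I}
\newtheorem*{bezoutTwo}{B\'ezout's Theorem, Part II}
\newtheorem*{converse}{The Converse}
\theoremstyle{definition}
\newtheorem*{context}{B\'ezout Context}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\uA}{\underline A}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[An equivariant B\'ezout theorem]{An algebraic equivariant B\'ezout theorem for groups with cyclic Sylow subgroups}
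\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costenoble, Hudson, and Tilson showed that, subject to some inequalities, the Euler class of a sum of line bundles over a $C_2$-projective space is determined by its rank and the degrees of its fixed subbundles. The class is taken in ordinary cohomology with Burnside ring coefficients. We prove this, with no inequalities, for every finite group whose Sylow subgroups are cyclic. Every other finite group has a subgroup for which the statement is false, and among abelian groups it is true exactly for the cyclic ones. For groups of squarefree order, including $C_2$, we also prove it for arbitrary vector bundles, provided that the underlying representation contains every irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A complex bundle $F$ of rank $n$ over $\PP^{N-1}$ has Euler class $\Delta c^n$, where $c=e(O(1))$. The integer $\Delta$, taken to be $0$ if $n\geq N$, is the degree of $F$. The algebraic content of B\'ezout's theorem is that $O(d_1)\oplus\dots\oplus O(d_n)$ has degree $d_1\cdots d_n$ when $n<N$.

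When a finite group $G$ acts, Euler classes live in the ordinary cohomology with extended grading of Costenoble and Waner \cite{CW}. This theory has torsion that no degree can see. Nevertheless, building on \cite{CHT1}, Costenoble, Hudson, and Tilson \cite{CHT2} proved the following for $G=C_2$. Let $F$ be a sum of $n$ line bundles over $\PP(\C^{r+s\sigma})$, whose fixed subbundles over the two fixed components have ranks $n_0$ and $n_1$. If $n<r+s$, $n_0\geq n-s$, and $n_1\geq n-r$, then $e(F)$ is determined by these three ranks and the three corresponding degrees. Moreover, it involves at most three elements of a basis over the cohomology of a point. Costenoble and Hudson \cite{CH} gave a geometric form of this result under the same hypotheses. For general finite groups, Brazelton \cite{Br} proved conservation of number for sections with isolated simple zeros.

We ask for which groups and bundles the degrees determine the Euler class, in all dimensions. Let $V\neq0$ be a finite-dimensional complex representation of $G$ and let $X=\PP(V)$. A \emph{node} is a pair $(H,\psi)$ consisting of a subgroup $H$ and a homomorphism $\psi\colon H\to S^1$. The part of $X^H$ over which $H$ acts on $O(1)$ by $\psi$ is the possibly empty space
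\[
 X_{H,\psi}=\PP((V\otimes\psi)^H).
\]
A \emph{split bundle} is one given as a finite sum $F=\bigoplus_{d\in\Z}U_d\otimes O(d)$, with each $U_d$ a complex representation of $G$. These bundles arise from systems of homogeneous equations that $G$ transforms linearly among themselves. For abelian $G$ they are just the sums of line bundles. The \emph{rank} of $F$ assigns to each node the $H$-representation $\bigoplus_d U_d\otimes\psi^d$. If $V$ contains every irreducible representation, then no $X_{H,\psi}$ is empty, and an arbitrary bundle has a rank, given by its fibers. For $C_2$, the rank amounts to the triple $(n,n_0,n_1)$.

Write $n_{H,\psi}$ for the dimension of the $H$-fixed part of the rank at $(H,\psi)$, and call the node \emph{visible} if $n_{H,\psi}<\dim(V\otimes\psi)^H$. The \emph{degree} $\Delta_{H,\psi}(F)$ is the nonequivariant degree of $F^H$ over $X_{H,\psi}$. It is $0$ unless the node is visible, and at a visible node a split bundle has
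\[
 \Delta_{H,\psi}(F)=\prod_d d^{\,\dim(U_d\otimes\psi^d)^H}.
\]

\begin{context}
We assume one of the following.
\begin{enumerate}
\item[(i)] Every Sylow subgroup of $G$ is cyclic, $V$ is arbitrary, and the bundles considered are split.
\item[(ii)] The order of $G$ is squarefree, $V$ contains every irreducible representation, and the bundles considered are arbitrary complex $G$-vector bundles.
\end{enumerate}
\end{context}

\begin{bezoutOne}
In either case, two bundles over $\PP(V)$ of the same rank have the same Euler class if and only if they have the same degrees.
\end{bezoutOne}

Under direct sum, ranks add, and degrees multiply at the nodes visible for the sum. For $C_2$, case (i) removes the inequalities from Part~I of \cite{CHT2}, and case (ii) also removes the assumption that $F$ is a sum of line bundles. The next statement is our counterpart of the three-term expansion. It uses integer coefficients and does not refer to a basis over the cohomology of a point.

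\begin{bezoutTwo}
In either case, the Euler classes of the bundles of a given rank satisfy exactly the same integer linear relations as their tuples of degrees. They therefore generate a free abelian group with at most one basis element for each conjugacy class of visible nodes. For $G=C_m$ there are at most $\sum_{d\mid m}d$ basis elements, and this bound is attained.
\end{bezoutTwo}

The natural hope would be that Part I holds for split bundles for all finite groups. It does not.

\begin{converse}
Part I holds for split bundles, for $G$ and all of its subgroups, if and only if every Sylow subgroup of $G$ is cyclic. If $G$ is abelian, it holds for split bundles for $G$ if and only if $G$ is cyclic.
\end{converse}

Two questions remain. We do not know whether Part I can hold for a nonabelian group while failing for one of its subgroups, nor whether case (ii) extends to all groups with cyclic Sylow subgroups.

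From \cite{CHT2} we take the idea of placing the Euler classes in a subgroup detected by degrees. There it is carried out using a complete calculation of the cohomology ring, which we do without. (For $RO(G)$-graded calculations for cyclic groups, see \cite{Le,BD,BDK,DH}.) In Section~\ref{sec:coh} we show that, for cyclic $p$-groups, classes are detected by their degrees and certain Tate invariants. The tool is the Tate square of Greenlees and May \cite{GM}, applied to Burnside ring coefficients also by Basu and Dey \cite{BD}. Section~\ref{sec:cong} proves the congruences that express the Tate invariants of Euler classes in terms of degrees. Section~\ref{sec:main} proves Parts I and II, and Section~\ref{sec:converse} proves the converse.

\section{The cohomology of $\PP(V)$}\label{sec:coh}

\subsection{Ordinary cohomology}
Let $A(G)$ be the Burnside ring and $\uA$ the Burnside ring Mackey functor. An element of $A(G)$ is determined by its \emph{marks}, the cardinalities of its fixed sets. For a virtual complex bundle $F$ over a $G$-CW complex $X$, with Thom spectrum $X^F$, write
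\[
 H_G^{F+s}(X)=[X^{-F},\Sigma^sH\uA]_G .
\]
By the Thom isomorphism, this is the group of \cite{CW} in the grading associated with $F+s$. If $F$ is an actual bundle, its zero section defines $e(F)\in H_G^F(X)$. A fiberwise map $f\colon S^F\to S^{F'}$ preserving $0$ and $\infty$ defines a class $[f]\in H_G^{F'-F}(X)$ with $e(F')=[f]e(F)$.

For $Q\trianglelefteq H\leq G$ there is a fixed-point map
\[
 \Phi^Q\colon H_G^F(X)\to H_{H/Q}^{F^Q}(X^Q),
\]
preserving products and Euler classes \cite{CW}. When $Q=H$, it takes values in nonequivariant integral cohomology, and we write it as $x\mapsto x^H$. Thus, over $\PP(V)$,
\begin{equation}\label{eq:degree}
 e(F)^H|_{X_{H,\psi}}=\Delta_{H,\psi}(F)\,c^{n_{H,\psi}}.
\end{equation}

Suppose that $F_x\cong F'_x$ as complex $G_x$-representations for all $x\in X$. Over an orbit $G/H\to X$, such an isomorphism identifies $H_G^{F'-F+*}(G/H)$ with $A(H)$, concentrated in degree $0$. The identification is canonical, because the automorphism group of a complex representation is connected. The cellular spectral sequence then gives $H_G^{F'-F}(X)\cong H_G^0(X)$. The class corresponding to $1$ is the unique one that all the maps $x\mapsto x^H$ take to $1$. These classes are therefore invertible and compatible with products, pullbacks, and fixed points. We use them throughout to identify $H_G^F(X)$ with $H_G^{F'}(X)$. This is how Euler classes of the same rank are compared.

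If the isotropy groups act trivially on the fibers of a line bundle $M$, then $M$ is pulled back from $\C P^\infty$ with trivial action. In that case $e(M)\in H_G^2(X)$ is the image of $c_1(M/G)\in H^2(X/G;\Z)$, so it is additive under tensor products. For a character $\chi\colon G\to S^1$, there is a class $u_\chi\in H_G^{\chi-2}(\pt)$ such that
\begin{equation}\label{eq:tensor}
 e(\chi\otimes M)=e(\chi)+u_\chi\,e(M)
\end{equation}
for all such $M$. Indeed, $H_G^{\chi-s}(\pt)=\tilde H_s^G(S^\chi)$ vanishes for $s>2$, so $H_G^\chi(\C P^\infty)$ injects into $H_G^\chi(\C P^1)=H_G^\chi(\pt)\oplus H_G^{\chi-2}(\pt)$.

\subsection{Tate invariants}
For the rest of this section, $G$ is cyclic of order $p^k$, with $p$ prime. Let $\lambda$ be a faithful character, $G_j$ the subgroup of order $p^j$, and $\nu$ the $p$-adic valuation. For $0\leq j<k$, let $E_j=S(\infty\lambda^{p^j})$, a model for $E(G/G_j)$, and let $v=e(\lambda^{p^j})\in H^2_G(E_j)$. For a finite complex $X$, define
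\[
 T_j^{F+*}(X)=H_G^{F+*}(X\times E_j)[v^{-1}].
\]
The images of $x\in H_G^F(X)$ in these groups are its \emph{Tate invariants}.

\begin{lemma}\label{lem:tate}
\leavevmode
\begin{enumerate}
\item Restriction from $X$ to $X^{G_j}$ is an isomorphism on $T_j^{F+*}$.
\item If $X=X^{G_j}$, then $T_j^*(X)$ is the Borel $G/G_j$-cohomology of $X$, with coefficients in $A(G_j)$ and with $v$ inverted. If $F$ is a bundle over such an $X$ with $F^{G_j}=0$, then $e(F)$ is invertible in $T_j$.
\item Let $\chi=\lambda^b$ with $\nu(b)=i<j$, and let $b^*>0$ be an inverse of $b/p^i$ modulo $p^k$. Then $u_\chi v=b^*[G_j/G_i]\,e(\chi)$ over $E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cells outside $X^{G_j}$ have orbit type $G/G_i$ with $i<j$, and $v$ vanishes over such orbits. This gives (1).

The first claim of (2) holds because every point of $X\times E_j$ has isotropy $G_j$. The second can be checked over orbits, so we may take $F$ to be a character $\chi$ as in (3). Put $m=p^{j-i}b^*$. Then $\chi^m=\lambda^{p^j}$, and the $m$th power map $S^\chi\to S^{\chi^m}$ shows that $e(\chi)$ divides $v$.

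For (3), the power map $S^\chi\to S^{\chi^{1+m}}$ defines an element of $H_G^0(E_j)=A(G_j)$. Its marks are $1+m$ at the subgroups of $G_i$ and $1$ elsewhere, so it is $1+b^*[G_j/G_i]$. Hence $e(\chi^{1+m})=(1+b^*[G_j/G_i])e(\chi)$. By \eqref{eq:tensor}, the same class equals $e(\chi)+u_\chi v$.
\end{proof}

Part (3) is a form of the gold relation; compare \cite{BD}. By (2), for every virtual complex representation $\alpha$, the module $T_j^{\alpha+*}(\pt)$ is an even shift of $(A(G_j)/p^{k-j})[v^{\pm1}]$. In particular, it vanishes in odd degrees.

\subsection{Detection over projective space}

\begin{proposition}\label{prop:detect}
Let $F$ be a virtual complex bundle over $\PP(V)$ and let $x\in H_G^F(\PP(V))$. If all the classes $x^{G_j}$ and all the Tate invariants of $x$ vanish, then $x=0$.
\end{proposition}

\begin{proof}
We begin with a point, so that $F$ is a virtual representation $\alpha$ and $x\in\pi_0^GY$, where $Y=S^\alpha\wedge H\uA$. Put $E_{-1}=\emptyset$ and $E_k=\pt$. Let $\tilde E_j$ be the cofiber of $E_{j+}\to S^0$, and set
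\[
 Y_j=\operatorname{Map}(E_{j+},Y),\qquad Z_j=\tilde E_j\wedge Y_j,\qquad D_j=E_{j+}\wedge\tilde E_{j-1}.
\]
For $0\leq j<k$ we have $\tilde E_j=S^{\infty\lambda^{p^j}}$, so $\pi_s^GZ_j=T_j^{\alpha-s}(\pt)$. The spectra $Z_{-1}$ and $Z_k$ are trivial. Let $m_j=\dim_\C\alpha^{G_j}$. The geometric fixed points of $D_j$ are $S^0$ at $G_j$ and trivial at every other subgroup. Hence $D_j\wedge S^{\pm\alpha}$ is $(\pm2m_j)$-connective.

We show by induction on $j$ that the image $x_j\in\pi_0^GY_j$ of $x$ is zero. This suffices, since $Y_{-1}$ is trivial and $Y_k=Y$. Suppose that $x_{j-1}=0$. Then $x_j$ comes from $[D_j\wedge S^{-\alpha},H\uA]_G$, which is zero if $m_j<0$.

Suppose instead that $m_j\geq0$. The Tate square of $Y_j$ with respect to $E_{j-1}$ gives an exact sequence
\[
 0=\pi_1^GZ_{j-1}\to\pi_0^GY_j\to\pi_0^GY_{j-1}\oplus\pi_0^G(\tilde E_{j-1}\wedge Y_j).
\]
So we need only show that the image $x'$ of $x$ in the last summand is zero. There is a cofiber sequence
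\[
 D_j\wedge Y\to\tilde E_{j-1}\wedge Y_j\to Z_j,
\]
so by hypothesis $x'$ lifts to an element
\[
 x''\in\pi_0^G(D_j\wedge Y)=\pi_0\bigl((\Phi^{G_j}Y)_{h(G/G_j)}\bigr).
\]
This group is zero if $m_j>0$. If $m_j=0$, it is $\Z$, because $\alpha$ is complex and so $G/G_j$ acts trivially on $\pi_0\Phi^{G_j}Y=\Z$. Restriction to $G_j$ maps it to $\pi_0\Phi^{G_j}Y$ by multiplication by $p^{k-j}$, and takes $x''$ to $x^{G_j}=0$. Hence $x''=0$.

In general, we induct on $\dim V$. Write $V=V'\oplus\chi$, $X=\PP(V)$, and $X'=\PP(V')$. Then $X$ is obtained from $X'$ by attaching the disc of $V'\otimes\chi^{-1}$. So the groups of the pair $(X,X')$ are those of a point, in a complex grading. It follows inductively that the groups $T_j^{F+*}$ of projective spaces vanish in odd degrees, as does the cohomology of their fixed sets. Thus
\[
 T_j^F(X,X')\to T_j^F(X)\quad\text{and}\quad H^*(X^{G_j},(X')^{G_j})\to H^*(X^{G_j})
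\]
are injective. By induction $x|_{X'}=0$, so $x$ lifts to $H_G^F(X,X')$. All the invariants of the lift vanish by injectivity, so it is zero by the case of a point.
\end{proof}

\section{Congruences for sums of line bundles}\label{sec:cong}

We keep $G=C_{p^k}$ and write $(j,a)$ for the node $(G_j,\lambda^a)$, calling $j$ its \emph{level}. Writing $y=O(1)$, we regard split bundles as elements of
\[
 R=\Z[\lambda,y^{\pm1}]/(\lambda^{p^k}-1).
\]
To a \emph{line} $L=\lambda^by^d$ we attach the polynomial $L(z)=dz+b\in(\Z/p^k)[z]$. We say that $L$ is \emph{trivial at} $(j,a)$ if $p^j\mid L(a)$. For a sum of lines $F$, put
\[
 f_F=\prod_L L(z),\qquad D_{j,a}(F)=\prod_{L\text{ trivial at }(j,a)}d_L.
\]
At visible nodes, $D_{j,a}=\Delta_{j,a}$. Two split bundles have the same rank exactly when their difference lies in the ideal $I\subset R$ of elements killed by all the substitutions $y\mapsto\lambda^a$.

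\begin{lemma}\label{lem:ideal}
Let $N_h=\sum_{0\leq m<p^{k-h}}\lambda^{mp^h}$. The ideal $I$ is generated by the elements $N_h(y^{p^h}-1)$, for $0\leq h\leq k$.
\end{lemma}

\begin{proof}
These elements lie in $I$, and the case $k=0$ is clear. Let $k>0$ and $g\in I$. Subtracting a multiple of $y^{p^k}-1$, we may take $g$ to be a polynomial in $y$ of degree less than $p^k$. When $\lambda$ is specialized to a primitive $p^k$th root of unity, $g$ has $p^k$ roots, so it vanishes. Thus $g=N_{k-1}g'$, since $N_{k-1}$ is the cyclotomic polynomial. Multiplication by $N_{k-1}$ embeds the ring $R$ for $C_{p^{k-1}}$ additively in that for $C_{p^k}$. So $g'$ lies in the ideal $I$ for $C_{p^{k-1}}$, and induction finishes the proof.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $q>1$ and $\ell\geq1$ be powers of $p$, and let $P_{q,\ell}(w)=\prod_{0\leq m<\ell}(w+mq)$. Then $P_{q,\ell}(w+qz)\equiv P_{q,\ell}(w)$ modulo $q\ell$ in $\Z[w,z]$.
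\end{lemma}

\begin{proof}
This is clear for $\ell=1$. Suppose that $P_{q,\ell}(w+qz)=P_{q,\ell}(w)+q\ell\,\delta(w,z)$. We have $P_{q,p\ell}(w)=\prod_{0\leq t<p}P_{q,\ell}(w+tq\ell)$. Therefore, modulo $pq\ell$,
\[
 P_{q,p\ell}(w+qz)-P_{q,p\ell}(w)\equiv q\ell\sum_{t}\delta(w+tq\ell,z)\prod_{t'\neq t}P_{q,\ell}(w+t'q\ell).
\]
The $p$ summands are congruent to one another modulo $p$, so this is zero.
\end{proof}

The \emph{content} of $L=\lambda^by^d$ is $i=\min\{\nu(b),\nu(d),k\}$. We call $L$ \emph{rooted} if $i=k$ or $i=\nu(d)$. In that case $L(z)=d(z-\rho)$ for a unique integer $0\leq\rho<p^{k-i}$, its \emph{root}. Otherwise $L$ is \emph{rootless}, and $d/b$ is a well-defined multiple of $p$ in $\Z/p^{k-i}$. For $i<k$, define a homomorphism from the additive group of $R$,
\[
 \Theta_i\colon R\to(\Z/p^{k-i})[z]^\times,
\]
by sending each rootless line of content $i$ to $1+(d/b)z$ and every other line to $1$.

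\begin{lemma}\label{lem:rank}
Let $\xi\in I$.
\begin{enumerate}
\item For $0\leq i\leq k$, the signed number $\beta_i$ of rooted lines in $\xi$ with content $i$ and root $\rho$ is independent of $\rho$. Moreover, $\sum_i\beta_i=0$.
\item For $0\leq i<k$, we have $\Theta_i(\xi)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ideal}, we may take $\xi=\lambda^bN_hy^{d+p^h}-\lambda^bN_hy^d$.

Suppose first that $i=\min\{\nu(b),\nu(d)\}<h$. Then all the lines involved have content $i$, and either all are rooted or all are rootless. If they are rooted, the roots occurring in $\lambda^bN_hy^d$ are the solutions of $d\rho+b\equiv0\pmod{p^h}$, each occurring once. This condition is unchanged on replacing $d$ by $d+p^h$, so all the signed numbers are zero. If they are rootless, put $w=(dz+b)/p^i$, $q=p^{h-i}$, and $\ell=p^{k-h}$. Then $\Theta_i(\xi)=P_{q,\ell}(w+qz)/P_{q,\ell}(w)=1$ by Lemma~\ref{lem:poly}.

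Otherwise, $\xi$ is the difference of two elements of the form $N_hy^d$ with $p^h\mid d$. The rooted lines in such an element all have content $\min\{\nu(d),k\}$, and each possible root occurs once. This gives (1). If the element has any rootless lines of content $i$, they are all the $\lambda^{b'}y^d$ with $\nu(b')=i$. Putting $\ell=p^{k-i-1}$, and noting that $p$ divides $d/p^i$, we get
\[
 \Theta_i(N_hy^d)=\prod_{u=1}^{p-1}\frac{P_{p,\ell}(u+(d/p^i)z)}{P_{p,\ell}(u)}=1.\qedhere
\]
\end{proof}

By Gauss's lemma, $f_F\neq0$ exactly when the contents of the lines of $F$ sum to less than $k$.

\begin{lemma}\label{lem:scalar}
Let $F_0$ and $F$ be split bundles of the same rank, with $f_{F_0}\neq0$. Let $i_0$ be the largest content of a rootless line of $F_0$, or $0$ if there is none. Then there is a $\gamma\in\Z_{(p)}$ such that $f_F=\gamma f_{F_0}$ and
\[
 \gamma\equiv D_{j,a}(F)/D_{j,a}(F_0)\pmod{p^{k-j+1}}
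\]
for every node $(j,a)$ with $j>i_0$.
\end{lemma}

\begin{proof}
If $j>i_0$, the lines of $F_0$ trivial at $(j,a)$ are rooted, of content less than $k$. So $D_{j,a}(F_0)$ is nonzero, and its valuation is the sum of their contents.

Apply Lemma~\ref{lem:rank} to $F-F_0$. For $1\leq i\leq k$ we have $ip^{k-i}\geq i(k-i+1)\geq k$. So the rooted lines of content $i$ in $F_0$ cannot realize all $p^{k-i}$ roots. Therefore $\beta_i\geq0$ for $i\geq1$.

Suppose that $\beta_i>0$ for some $i\geq1$. Then $f_F=0$ by the same inequality, and we take $\gamma=0$. Exactly $p^{k-\max\{i,j\}}$ of the possible roots make a rooted line of content $i$ trivial at $(j,a)$. Hence
\[
 \nu(D_{j,a}(F))-\nu(D_{j,a}(F_0))\geq\sum_i i\beta_i\,p^{k-\max\{i,j\}}\geq k-j+1,
\]
as required.

Otherwise all the $\beta_i$ vanish, since their sum is zero. The rooted lines of $F$ and $F_0$ can then be matched so as to preserve content and root. The rank determines the multiset of values $L(0)\in\Z/p^k$. Comparing their valuations, we see that $F$ and $F_0$ also have the same number of rootless lines of each content.

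Lift each $L(z)$ to $\Z[z]$, using $d(z-\rho)$ for the rooted lines. With these lifts,
\[
 f_F=\delta_F\,\theta_F(z)\prod_\rho(z-\rho),\quad
 \delta_F=\prod_{\text{rooted}}d\prod_{\text{rootless}}b,\quad
 \theta_F=\prod_{\text{rootless}}\Bigl(1+\frac dbz\Bigr),
\]
and similarly for $F_0$, with the same roots. The ratio $\gamma=\delta_F/\delta_{F_0}$ is a unit of $\Z_{(p)}$. By Lemma~\ref{lem:rank}(2), $\theta_F\equiv\theta_{F_0}$ modulo $p^{k-i_0}$. Since $p^{i_0}\mid\delta_F$, we get $f_F\equiv\gamma f_{F_0}$ modulo $p^k$.

Let $j>i_0$, and let $\Pi(F)$ be the product of the integers $L(a)$ over the lines not trivial at $(j,a)$. The factors have valuation less than $j$, and their residues modulo $p^k$ are determined by the rank. Thus
\[
 1\equiv\frac{\Pi(F)}{\Pi(F_0)}=\gamma\,\frac{D_{j,a}(F_0)}{D_{j,a}(F)}\,\frac{\theta_F(a)}{\theta_{F_0}(a)}\pmod{p^{k-j+1}}.
\]
The last factor is congruent to $1$, because $k-i_0\geq k-j+1$.
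\end{proof}

The numbers $D_{j,a}$ are available to us only at visible nodes. The following counting lemma makes up for this, and is the reason that no inequalities are needed.

\begin{lemma}\label{lem:count}
Consider a finite family of integers $\sigma$ and a finite family of pairs of integers $(i,\rho)$ with $i\geq0$. Let $\mu$ be the sum of the numbers $i$, and let $s\geq0$. Suppose that
\[
 \#\{\sigma: p^j\mid a-\sigma\}\leq\#\{(i,\rho):p^j\mid p^i(a-\rho)\}
\]
for all $a\in\Z$ and all $s\leq j\leq s+\mu$. Then every residue class modulo $p^s$ contains at least as many of the $\rho$ as of the $\sigma$.
\end{lemma}

\begin{proof}
We induct on $\mu$. Fix a class $C$ modulo $p^s$, and let $\mu'$ be the sum of the $i$ over the pairs with $\rho\notin C$. If $a\in C$ and $j\geq s+\mu'$, none of these pairs is counted on the right. So, if $\mu'=0$, the hypothesis for $j=s$ is the conclusion for $C$. If $\mu'>0$, the subfamilies with $\sigma\in C$ and $\rho\in C$ satisfy the hypothesis with $(s+\mu',\mu-\mu')$ in place of $(s,\mu)$. Apply induction and sum over the classes modulo $p^{s+\mu'}$ contained in $C$.
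\end{proof}

Write $V(1)=V\otimes O(1)$.

\begin{proposition}\label{prop:poly}
Let $F_1,\dots,F_t$ be split bundles over $\PP(V)$ of the same rank, and let $r_1,\dots,r_t\in\Z$. If $\sum_lr_l\Delta_{j,a}(F_l)=0$ for all nodes, then $\sum_lr_lf_{F_l}=0$ in $(\Z/p^k)[z]/(f_{V(1)})$.
\end{proposition}

\begin{proof}
We may suppose that one of the bundles, which we also call $F_0$, has $f_{F_0}\neq0$. Take $i_0$ and the scalars $\gamma_l$ from Lemma~\ref{lem:scalar}. Then $\sum r_lf_{F_l}=\gamma f_{F_0}$, where $\gamma=\sum r_l\gamma_l$. Let $h$ be the largest integer in $[i_0,k]$ such that no node of level $i_0<j\leq h$ is visible. If $h<k$, there is a visible node of level $h+1$, and Lemma~\ref{lem:scalar} gives $p^{k-h}\mid\gamma$. If $h=k$, this divisibility is trivial. It therefore suffices to show that $f_{F_0}\in(p^h,f_{V(1)})$.

Let $(i,\rho)$ run over the contents and roots of the rooted lines of $F_0$. Put $\mu=\sum i$ and $s=h-\mu$. Then $f_{F_0}$ is divisible by $p^{i_0+\mu}\prod(z-\rho)$, so we are done if $s\leq i_0$. Otherwise, write $f_{V(1)}=\prod(z-\sigma)$. The dimension of $(V\otimes\lambda^a)^{G_j}$ is the number of $\sigma$ congruent to $a$ modulo $p^j$. At the levels $s\leq j\leq h$, no node is visible and no rootless line is trivial, so Lemma~\ref{lem:count} applies. It shows that $f_{V(1)}$ divides $\prod(z-\rho)$ modulo $p^s$. Multiplying by $p^\mu$ finishes the proof.
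\end{proof}

\section{The algebraic equivariant B\'ezout theorem}\label{sec:main}

We prove a statement that applies one prime at a time, to any finite group.

\begin{theorem}\label{thm:local}
Let $G$ be a finite group, $p$ a prime, and $F_1,\dots,F_t$ bundles of the same rank over $X=\PP(V)$. Assume either that
\begin{enumerate}
\item[(i)] the Sylow $p$-subgroups of $G$ are cyclic and the $F_l$ are split, or that
\item[(ii)] $p^2\nmid|G|$ and $V$ contains every irreducible representation.
\end{enumerate}
If $r_l\in\Z$ and $\sum_lr_l\Delta_{H,\psi}(F_l)=0$ for all nodes, then $x=\sum_lr_le(F_l)$ has finite order prime to $p$.
\end{theorem}

\begin{proof}
We first take $G=C_{p^k}$ and show that $x=0$. By \eqref{eq:degree}, Proposition~\ref{prop:detect}, and Lemma~\ref{lem:tate}(1), it suffices to show that $x$ vanishes in $T_j(X_{j,a})$ for all $j<k$ and all $a$.

\smallskip\noindent\emph{Step 1: $G=C_{p^k}$, case (i).}
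The space $X_{j,a}$ is the projective space of the $G/G_j$-representation $V'=(V\otimes\lambda^a)^{G_j}$, with hyperplane bundle $M=\lambda^{-a}\otimes O(1)$. Put $z=e(M)/v$. By Lemma~\ref{lem:tate}(2) and the projective bundle formula,
\[
 T_j^0(X_{j,a})=A(G_j)\otimes(\Z/p^{k-j})[z]/(f_{V'(1)}).
\]
Here polynomials for $G/G_j$ are formed using the faithful character $\lambda^{p^j}$.

Let $F$ be one of the $F_l$. Over $X_{j,a}$, each of its lines has the form $L=\lambda^b\otimes M^d$, where $b=L(a)$. By \eqref{eq:tensor} and Lemma~\ref{lem:tate}(3),
\begin{equation}\label{eq:line}
 e(L)=\begin{cases}
 v\,(dz+b/p^j)&\text{if }p^j\mid b,\\
 e(\lambda^b)\,\bigl(1+[G_j/G_i]\,b^*dz\bigr)&\text{if }\nu(b)=i<j.
 \end{cases}
\end{equation}
For $i<j$, define $g_i\in\Z[z]$ by
\begin{equation}\label{eq:g}
 1+p^{j-i}g_i=\prod_{\nu(b)=i}(1+p^{j-i}b^*dz).
\end{equation}
Let $U$ be the sum of the characters $\lambda^b$ with $\nu(b)<j$. Since $[G_j/G_i]^2=p^{j-i}[G_j/G_i]$, multiplying the classes \eqref{eq:line} gives
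\begin{equation}\label{eq:euler}
 e(F)=f_{F^{G_j}}\cdot v^{n_{j,a}}\,e(U)\prod_{i<j}\bigl(1+[G_j/G_i]\,g_i\bigr).
\end{equation}
Both $U$ and $n_{j,a}$ depend only on the rank of $F$. So does $g_i$ modulo $p^{k-j}$. To see this, let $\varphi$ be the endomorphism of $R$ fixing $\lambda$ and sending $y$ to $\lambda^ay^{p^j}$. It preserves $I$, and \eqref{eq:g} reduces modulo $p^{k-i}$ to $\Theta_i(\varphi F)$, so Lemma~\ref{lem:rank}(2) applies.

Thus only the first factor of \eqref{eq:euler} varies with $l$. The $F_l^{G_j}$ are split $G/G_j$-bundles over $\PP(V')$ of the same rank, and their degrees are among those of the $F_l$. Proposition~\ref{prop:poly} gives $\sum r_lf_{F_l^{G_j}}=0$, as required.

\smallskip\noindent\emph{Step 2: $G=C_p$, case (ii).}
Only $j=0$ occurs. As $v$ vanishes over free orbits, we may restrict further to the fixed components $X_a=X_{1,a}$, for $a\in\FF_p$, none of which is empty. With $z$ as in Step~1, we have $T_0^0(X_a)=\FF_p[z]/(z^{N_a})$, where $N_a=\dim X_a+1$.

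Let $F$ be one of the $F_l$. By the projective bundle theorem \cite{Se}, $K_G(X)$ is additively generated by lines, so $F\oplus F_-\cong F_+$ for some split bundles $F_\pm$. Let $m\in\Z$ be the signed number of lines of $F_+-F_-$ with $L(z)=0$ in $\FF_p[z]$. Write $n_a$ and $\Delta_a$ for the rank and degree of $F^G$ over $X_a$. The signed number of rooted lines with content $0$ and root $a$ is then $n_a-m$.

Over $X_a$, write $F=F^G\oplus F^\perp$, and let $U$ be the fiber of $F^\perp$. By Lemma~\ref{lem:tate}(2), $e(F^\perp)=e(F_+^\perp)/e(F_-^\perp)$ in $T_0$. Using \eqref{eq:tensor} and $e(\lambda^b)=bv$, a line with $L(a)\neq0$ has Euler class $v(L(a)+dz)$. Since $\prod_{u\in\FF_p^\times}(1+z/u)=1-z^{p-1}$, we obtain
\begin{equation}\label{eq:general}
 e(F)=\Delta_az^{n_a}(1-z^{p-1})^{-m}\cdot v^{n_a}e(U)\prod_{a'\neq a}\Bigl(1+\frac z{a-a'}\Bigr)^{n_{a'}}.
\end{equation}

We remove the dependence on $m$ using the total Steenrod power $\mathcal P$ on $H^*(X_a;\FF_p)$, or the total square if $p=2$. By the splitting principle, a complex bundle $E$ satisfies $\mathcal Pe(E)=e(E)w(E)$, where $w$ is the multiplicative class with $w(L)=1+c_1(L)^{p-1}$ on line bundles. We have $w(F^G)=(1+c^{p-1})^{n_a-m}$, while $\mathcal P(c^{n_a})=c^{n_a}(1+c^{p-1})^{n_a}$. Hence
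\[
 \Delta_ac^{n_a}\bigl((1+c^{p-1})^{-m}-1\bigr)=0\quad\text{in }\FF_p[c]/(c^{N_a}).
\]
The two power series $(1\pm z^{p-1})^{-m}-1$ vanish to the same order at $0$. So the factor $(1-z^{p-1})^{-m}$ may be deleted from \eqref{eq:general}. What remains is $\Delta_a$ times a class depending only on the rank. Therefore $x$ vanishes in $T_0(X_a)$.

\smallskip\noindent\emph{Step 3: subquotients.}
Now let $G$ be as in the theorem, and let $Q\trianglelefteq H\leq G$ with $H/Q$ a $p$-group. Then $H/Q$ is cyclic, of order at most $p$ in case (ii). We claim that $\Phi^Qx=0$ in the $H/Q$-cohomology of $X^Q$.

This cohomology is a product over the $H$-orbits of components. So we may consider one component $X_{Q,\psi}$ and replace $H$ by its stabilizer. Since $\psi$ is then $H$-invariant and $H/Q$ is cyclic, $\psi$ extends to a character $\tilde\psi$ of $H$. The component is the projective space of the $H/Q$-representation $(V\otimes\tilde\psi)^Q$, with hyperplane bundle $M=\tilde\psi^{-1}\otimes O(1)$. In case (i) the bundles $F_l^Q$ are split, because
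\[
 (U_d\otimes O(d))^Q=(U_d\otimes\tilde\psi^d)^Q\otimes M^d.
\]
In case (ii), $(V\otimes\tilde\psi)^Q$ contains every character of $H/Q$. The rank of $F_l^Q$ at a node $(J/Q,\eta)$ is the $Q$-fixed part of the rank of $F_l$ at $(J,\tilde\psi\eta)$, and the degrees at these nodes agree. The claim follows from Steps 1 and 2.

\smallskip\noindent\emph{Step 4: induction.}
Localize at $p$. We use two results of Dress \cite{Dr}. First, every maximal ideal of $A(G)_{(p)}$ is the kernel of the mark at some subgroup $H$, taken modulo $p$. Second, if $Q$ is the smallest normal subgroup of $H$ with $H/Q$ a $p$-group, there is an idempotent $\epsilon\in A(H)_{(p)}$ whose marks are $1$ at the subgroups containing $Q$ and $0$ elsewhere.

By the first, it suffices to find, for each $H$, an element of $A(G)_{(p)}$ that annihilates $x$ and whose mark at $H$ is a unit. The marks at $H$ and $H'$ agree modulo $p$ when $H$ is normal of index $p$ in $H'$. So we may assume that $p\nmid|N_GH/H|$. The mark of $\tr_H^G\epsilon$ at $H$ is then the unit $|N_GH/H|$, and
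\[
 (\tr_H^G\epsilon)\,x=\tr_H^G(\epsilon\res_H^Gx).
\]
The Mackey functor $\epsilon\uA_{(p)}$ vanishes at subgroups not containing $Q$. At a subgroup $J\supseteq Q$, taking $Q$-fixed points identifies it with $A(J/Q)_{(p)}$: the map is onto by inflation, and injective by comparing marks. Its Eilenberg--Mac\,Lane spectrum is thus concentrated over $Q$. Maps into such a spectrum are the same as $H/Q$-maps of geometric $Q$-fixed points \cite[II.9]{LMS}. So $\Phi^Q$ gives an isomorphism
\[
 \epsilon H_H^{F_1}(X)_{(p)}\cong H_{H/Q}^{F_1^Q}(X^Q)_{(p)}.
\]
By Step 3, $\epsilon\res_H^Gx=0$.
\end{proof}

\begin{proof}[Proof of B\'ezout's Theorem, Parts I and II]
In the B\'ezout context, Theorem~\ref{thm:local} applies at every prime. So every linear relation among the tuples of degrees holds among the Euler classes. The converse follows from \eqref{eq:degree}. This proves Part I and the first sentence of Part II. Conjugate nodes have equal degrees, so the group generated by the Euler classes embeds in the free abelian group on the conjugacy classes of visible nodes.

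The group $C_m$ has $\sum_{d\mid m}d$ nodes. To attain this bound, let $\lambda$ be a faithful character and consider the bundles
\[
 \bigoplus_{b,r\in\Z/m}\lambda^b\otimes O(d_{b,r}),\qquad d_{b,r}\equiv r\pmod m,
\]
which all have the same rank. If $V$ is a large multiple of the regular representation, every node is visible. Then $\Delta_{H,\psi}$ is the product of the $d_{b,r}$ for which $\lambda^b\psi^r$ is trivial on $H$. The indices with $r=0$ determine $H$, and those with $r=1$ then determine $\psi$. So the degrees are distinct monomials in the $d_{b,r}$, and hence are linearly independent functions on this family.
\end{proof}

\begin{remark}
The condition on $V$ in case (ii) cannot simply be dropped. Let $C_2$ act trivially on $V=\C^2$. The bundles $\C^\sigma\otimes(O(1)\oplus O(4))$ and $\C^\sigma\otimes(O(2)\oplus O(2))$ have the same fibers and degrees. Their Borel Euler classes $(v+c)(v+4c)$ and $(v+2c)^2$ differ by $vc\neq0$. As split bundles, they have different ranks at the node whose component is empty.
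\end{remark}

\section{Comparison with other groups}\label{sec:converse}

\begin{theorem}\label{thm:counter}
Let $G$ be a noncyclic abelian group or the quaternion group $Q_8$. There are split bundles $F$ and $F'$ of the same rank such that, whenever $V$ contains the regular representation, they have the same degrees over $\PP(V)$ but different Euler classes.
\end{theorem}

In particular, $V$ can be a large multiple of the regular representation. Then every node is visible, and the expected dimension of the fixed zero locus drops as the subgroup grows. So inequalities like those of \cite{CHT2} would not rescue the statement.

\begin{proof}
Let $G$ be abelian and noncyclic, of exponent $N$. Write $G=K\times H$, where $K$ is cyclic and nontrivial and $H$ has exponent $N$. Let $\chi$ be a character with kernel $H$, and put
\[
 F=\chi\otimes\bigl(O(N)\oplus O(N^3)\bigr),\qquad F'=\chi\otimes\bigl(O(N^2)\oplus O(N^2)\bigr).
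\]
Both have rank $2\chi$ at every node. At a visible node $(J,\psi)$, both have degree $N^4$ if $J\leq H$, and degree $1$ otherwise.

Let $\eta$ be a character of order $N$ that is trivial on $K$. We restrict to $Y=\PP(\C\oplus\eta)$ and pass to constant coefficients $\uZ$. The map $[x_0:x_1]\mapsto[x_0^N:x_1^N]$ identifies $Y/H$ with $\PP^1$, with trivial $K$-action, and pulls $O(1)$ back to $O(N)$. So $F$ and $F'$ are pulled back from
\[
 \bar F=\chi\otimes\bigl(O(1)\oplus O(N^2)\bigr),\qquad\bar F'=\chi\otimes\bigl(O(N)\oplus O(N)\bigr).
\]
The functor $H_G^{2\chi}(-;\uZ)$ is represented by the reduced free abelian group on $S^{2\chi}$ \cite{dS}, on which $H$ acts trivially. Hence pullback is an isomorphism
\[
 H_K^{2\chi}(Y/H;\uZ)\cong H_G^{2\chi}(Y;\uZ).
\]
It therefore suffices to distinguish $e(\bar F)$ from $e(\bar F')$. The Borel $K$-cohomology of $\PP^1$ is $\Z[v,c]/(|K|v,c^2)$, where $v=c_1(\chi)$. There their difference is
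\[
 (v+c)(v+N^2c)-(v+Nc)^2=(N-1)^2vc=vc\neq0,
\]
because $|K|$ divides $N$.

Now let $G=Q_8$, let $U$ be its irreducible representation of dimension $2$, and put
\[
 F=U\otimes\bigl(O(2)\oplus O(8)\bigr),\qquad F'=U\otimes\bigl(O(4)\oplus O(4)\bigr).
\]
The character of $U$ vanishes off the center, and $\psi^2$ is trivial on central elements for every node $(J,\psi)$. So both bundles have rank $2U$ at every node. Every nontrivial subgroup contains the center, whose generator acts on both bundles by $-1$. Hence all the degrees at nontrivial subgroups are $1$. The underlying degrees are both $256$.

We have $c_1(U)=0$, and $w=c_2(U)$ generates $H^4(BQ_8;\Z)=\Z/8$. In Borel cohomology,
\[
 e(F)-e(F')=(w+4c^2)(w+64c^2)-(w+16c^2)^2=36wc^2=4wc^2.
\]
This is nonzero, because the Borel cohomology of $\PP(V)$ is free over $H^*(BQ_8;\Z)$ on $1,c,\dots,c^{\dim V-1}$.
\end{proof}

\begin{proof}[Proof of the Converse]
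If the Sylow subgroups of $G$ are cyclic, the same is true of every subgroup, and Part I applies. A $p$-group containing no $C_p\times C_p$ is cyclic or generalized quaternion. So a group with a noncyclic Sylow subgroup contains some $C_p\times C_p$ or $Q_8$, for which Part I fails by Theorem~\ref{thm:counter}. The statement about abelian groups follows from Part I and the same theorem.
\end{proof}

\end{document}
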